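# A short proof of the multinorm local-global principles over semi-global fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mishra proved local-global principles for multinorm tori over function fields of curves over complete discretely valued fields. We give a short proof of all his main results, under slightly weaker hypotheses. It consists of one computation of local norm groups modulo $p$-th powers and one gluing argument. Beyond textbook algebra, it uses only resolution of singularities for surfaces and patching for the units of an étale algebra.

## 1. Introduction

Let $K$ be a complete discretely valued field with uniformizer $t$ and residue field $\kappa$. Let $F/K$ be finitely generated of transcendence degree one. Let $L=L_1\times\dots\times L_m$, where $L_i/F$ is a separable field extension of finite degree $n_i$, and put $d=\gcd(n_1,\dots,n_m)$.

We say that *the local-global principle holds for $L$* if every $\lambda\in F^\times$ that is a norm from $L\otimes_F F_v$ for all discrete valuations $v$ of $F$ is a norm from $L$. This is the local-global principle for torsors under the multinorm torus
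$$T_{L/F}=\ker(N\colon R_{L/F}\mathbb G_m\to\mathbb G_m).$$

For a prime $p$, Mishra [M] introduced the following condition on $\kappa$.

> $(\mathrm A_p)$ For every finite extension $k/\kappa$ and all cyclic extensions $l_1,l_2$ of $k$ of degree $p$, we have $T_{l_1\times l_2/k}(k)/R=\{1\}$.

Here $R$-equivalence is generated by identifying $f(0)$ with $f(1)$, for rational maps $f$ from $\mathbb P^1_k$ that are defined at $0$ and $1$.

**Theorem A.** *Let $m=2$, and let each $L_i/F$ be Galois or of prime degree. For every prime $p\mid d$, assume that $p\ne\operatorname{char}\kappa$, that $p^2$ divides neither $n_1$ nor $n_2$, and, if $p$ is odd, that $\kappa$ satisfies $(\mathrm A_p)$. Then the local-global principle holds for $L$.*

**Theorem B.** *Let $\kappa$ be algebraically closed of characteristic $\neq2$. Suppose that $F$ has a regular proper model whose reduced special fibre is a union of regular curves with normal crossings, with dual graph a tree. Suppose that each $L_i/F$ is Galois with $4\nmid n_i$, and that $d\le 2$ (for example, one $L_i$ is quadratic). Then the local-global principle holds for $L$.*

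The graph used in [M] is obtained from the dual graph by subdividing edges and adding leaves, so the two tree conditions agree.

### Previous results

The case of one cyclic extension of degree prime to $\operatorname{char}\kappa$ follows from work of Colliot-Thélène, Parimala and Suresh [CPS1]. They also showed that the principle can fail for three quadratic extensions when the graph is not a tree [CPS2]. The best previous results known to me are those of Mishra, who proved:

* Theorem A for two abelian extensions of the same squarefree degree [M, Theorem 1.1].
* Theorem A when $n_1=p$, $L_2$ is Galois, $\operatorname{char}\kappa\nmid pn_2$, and $\operatorname{Gal}(L_2/F)$ has a subgroup of index $p$ if $p\mid n_2$ [M, Theorem 1.2].
* Theorem B when one $L_i$ is quadratic and $\operatorname{char}\kappa$ divides no $n_i$ [M, Theorem 1.3 and Corollary 1.4].

He also treated two separable extensions of degree $p$, and showed that $(\mathrm A_2)$ is not needed when $L_1$ is quadratic [M, §5]. The tori involved are in general not retract rational, by Endo [E, Theorem 2] (see also [HKO]). So the known principles for rational groups do not apply.

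### What is new

Theorems A and B contain the results just listed and drop some of their hypotheses, such as commutativity and the subgroup of index $p$. The main contribution is the proof.

The proof in [M] is the only earlier one I know. It uses:

* two-dimensional local results from [M′] and from work of Parimala, Preeti and Suresh;
* comparison theorems for three Tate–Shafarevich groups;
* flasque resolutions and the double coset formula of [CHHKPS];
* Gille's specialization theorem for $R$-equivalence;
* Artin approximation and refined patching over the fields $F_U$.

We use none of these. Three changes make them unnecessary.

1. We record only the norms of the components of a local solution, modulo $p$-th powers. One rank-two valuation then gives all the local information, both at closed points and on branches (Lemma 1).
2. An explicit map made of norms replaces the flasque resolution (Lemma 2). $R$-equivalence appears only once, to turn the hypothesis $(\mathrm A_p)$ into an identity between norm groups (Lemma 4).
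3. We choose solutions at the generic points first and the patches afterwards (Proposition 3). Thus we never have to extend a solution to a prescribed patch.

Patching on a normal crossings model, and the use of Tsen's theorem with induction along the tree, are as in [M]. The idea of correcting local solutions by a quasi-trivial torus comes from [CHHKPS, Theorem 3.1], which builds on [CS]. The reductions to prime degree are standard, and versions of them appear in [M].

## 2. Models and patching

In §§2–4 we work in the **Kummer case**. This means that $p\neq\operatorname{char}\kappa$ is a prime, $\mu_p\subset F$, and each $L_i=F(\alpha_i)$ has degree $p$, with $\alpha_i^p=a_i\in F^\times$. We fix $\lambda\in F^\times$. For an $F$-algebra $A$ and a field $E\supseteq F$, write $A_E=A\otimes_FE$.

**Resolution** ([L1, p. 193], [L2]). *There is a regular projective model $\mathscr X$ of $F$ over the valuation ring of $K$ with the following property. At each closed point there are regular parameters $\pi,\delta$ such that each of $t,\lambda,a_1,\dots,a_m$ is a monomial, that is, a unit times $\pi^r\delta^s$ with $r,s\in\mathbb Z$. Such a model can be obtained from any regular proper model by blowing up closed points.*

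Fix such a model, and let $X$ be its reduced special fibre. The letter $\eta$ denotes a generic point of $X$, and $P$ a closed point. A *branch* is a pair $(P,\eta)$ with $P\in\overline{\{\eta\}}$. Each $P$ has one or two branches, and it is a *node* if it has two. We use the usual overfields of $F$:

* $F_\eta$ and $F_P$ are the fraction fields of the completed local rings $\hat R_\eta$ and $\hat R_P$ of $\mathscr X$.
* $F_{P,\eta}$ is the completion of $F_P$ at the height-one prime defined by $\eta$.
* Let $U\subsetneq\overline{\{\eta\}}$ be a nonempty open subset containing no node. Then $\hat R_U$ is the $t$-adic completion of the ring of elements of $F$ regular at every point of $U$, and $F_U$ is its fraction field.

There are natural inclusions $F_U\subset F_\eta\subset F_{P,\eta}\supset F_P$.

**Patching.** *Choose one such open set $U_\eta$ for each $\eta$, and let $\mathcal P=X\setminus\bigcup U_\eta$, a finite set. For every finite étale $F$-algebra $A$, the sequence*
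$$1\to A^\times\to\prod_\eta A_{F_{U_\eta}}^\times\times\prod_{P\in\mathcal P}A_{F_P}^\times\to\prod_{(P,\eta),\ P\in\mathcal P}A_{F_{P,\eta}}^\times\to1\tag{1}$$
*is exact, where the map to the last product is $w\mapsto(w_{U_\eta}/w_P)$.*

This is [HHK, Theorem 2.4 and Corollary 3.6] for the group $R_{A/F}\mathbb G_m$, whose $H^1$ vanishes. It amounts to the Harbater–Hartmann patching theorem for vector spaces [HH, Theorem 6.4], applied to free $A$-modules of rank one.

## 3. Norms modulo $p$-th powers

For a field $E$, write $E^\times/p=E^\times/E^{\times p}$, and let $[b]$ be the class of $b\in E^\times$. For $E\supseteq F$, let $N_i(E)$ and $N_{ij}(E)$ be the subgroups of $E^\times/p$ formed by the classes of norms from $(L_i)_E$ and from $(L_i\otimes_FL_j)_E$.

By transitivity of norms, $N_{ij}(E)\subseteq N_i(E)\cap N_j(E)$. Moreover,
$$N_{ij}(E)=N_i(E)\quad\text{if }[a_j]\in\langle[a_i]\rangle\text{ in }E^\times/p,\tag{2}$$
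because $(L_i\otimes L_j)_E$ is then a product of $p$ copies of $(L_i)_E$.

A *factorization* of $b\in F^\times$ over $E$ is a tuple $x=(x_i)\in\prod_iN_i(E)$ with $\prod_i x_i=[b]$. A *move* replaces two entries $x_i,x_j$ by $x_ic,\ x_jc^{-1}$, where $c\in N_{ij}(E)$. Two factorizations are *equivalent*, written $x\sim x'$, if a sequence of moves connects them. This relation is compatible with entrywise multiplication.

**Lemma 1.** *Let $(P,\eta)$ be a branch, let $E=F_{P,\eta}$, and let $k$ be the residue field at $P$. Then*
$$E^\times/p=k^\times/p\times\langle[\pi]\rangle\times\langle[\delta]\rangle\cong k^\times/p\times(\mathbb Z/p)^2,\tag{3}$$
*and*
$$N_i(E)=\begin{cases}E^\times/p&\text{if }[a_i]=1,\\ N_{l_i/k}(l_i^\times)/k^{\times p}&\text{if }1\ne[a_i]\in k^\times/p,\\ \langle[-a_i]\rangle&\text{if }[a_i]\notin k^\times/p.\end{cases}\tag{4}$$
*In the second case, $l_i/k$ is the Kummer extension defined by $[a_i]$. Every factorization of $\lambda$ over $E$ is the image of a factorization of $\lambda$ over $F_P$.*

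*Proof.* Label the parameters so that $\pi$ defines $\eta$. The residue field of $E$ is $\operatorname{Frac}(\hat R_P/\pi)$, which is complete with uniformizer $\delta$ and residue field $k$. The composite valuation $v$ on $E$ is therefore henselian. Its residue field is $k$, and its value group is free on $v(\pi),v(\delta)$. Principal units for $v$ are $p$-th powers, both in $E$ and in its finite extensions. This gives (3).

Let $M\subset F_P^\times/p$ be the group of classes of monomials $u\pi^r\delta^s$ with $u\in\hat R_P^\times$. By Hensel's lemma, $\hat R_P^\times/\hat R_P^{\times p}=k^\times/p$. So (3) shows that $M\to E^\times/p$ is bijective.

We now prove (4), and at the same time that every element of $N_i(E)$ comes from $M\cap N_i(F_P)$. If $[a_i]=1$ over $E$, then $[a_i]=1$ in $M$, and both claims are clear. Otherwise $E'=E(\alpha_i)$ is a field of degree $p$, so its ramification index $e$ and residue degree $f$ for $v$ satisfy $ef\le p$.

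Suppose that $1\neq[a_i]\in k^\times/p$. Dividing $\alpha_i$ by a monomial gives an element $\beta_i$ with $\beta_i^p\in\hat R_P^\times$. The ring $B_i=\hat R_P[\beta_i]$ is local with residue field $l_i$. Hence $f=p$ and $e=1$. So $E'^\times$ is generated by $E^\times$, the principal units, and $B_i^\times$. Norms from the first two groups are $p$-th powers. The norm of an element of $B_i^\times$ lies in $\hat R_P^\times$ and reduces to the norm of its residue. Both claims follow.

Suppose that $[a_i]\notin k^\times/p$. Then $v(\alpha_i)\notin v(E^\times)$, so $e=p$ and $f=1$. So $E'^\times$ is generated by $E^\times$, the principal units, and $-\alpha_i$. The norm of $-\alpha_i$ is the monomial $-a_i$. Again both claims follow.

Finally, given a factorization of $\lambda$ over $E$, lift its entries to the groups $M\cap N_i(F_P)$. Their product is $[\lambda]$, because $\lambda$ is a monomial and $M\to E^\times/p$ is injective. ∎

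## 4. Gluing

A *solution* over $E$ is an element $z=(z_i)\in L_E^\times$ with $N(z)=\lambda$. It gives a factorization $[z]=([Nz_i])_i$ of $\lambda$. Every factorization of $\lambda$ arises in this way. Indeed, choose $z_i$ whose norms lie in the prescribed classes, write $\lambda/N(z)=c^p$ with $c\in E^\times$, and multiply $z_1$ by $c$.

**Lemma 2.** *There are a finite étale $F$-algebra $A$ and homomorphisms $\varphi\colon A_E^\times\to L_E^\times$, compatible with extension of $E$, such that $N\circ\varphi=1$ and the following holds. If $z,z'$ are solutions over $E$ with $[z]\sim[z']$, then $z/z'\in\varphi(A_E^\times)$.*

*Proof.* Put $L_{ij}=L_i\otimes_F L_j$ and $A=\prod_{i<j}(L_{ij}\times F)\times\prod_iL_i$. Let $\sigma_i$ generate $\operatorname{Gal}(L_i/F)$. Define $\varphi$ as the product of the following maps, where all entries not shown are $1$:

* (a) $w\in(L_{ij})_E^\times$ goes to $\big(N_{L_{ij}/L_i}(w),\,N_{L_{ij}/L_j}(w)^{-1}\big)$ in positions $i,j$;
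* (b) $c\in E^\times$ goes to $(c,c^{-1})$ in positions $i,j$;
* (c) $y\in(L_i)_E^\times$ goes to $\sigma_i(y)/y$ in position $i$.

Each image has norm $1$.

Put $u=z/z'$. The maps (a) realize all moves. So after multiplying $u$ by elements of type (a), we may assume that $Nu_i=c_i^p$ with $c_i\in E^\times$ for every $i$. Apply (b) with $c=c_i^{-1}$ in positions $i,m$, for each $i<m$. Now $Nu_i=1$ for $i<m$, and also for $i=m$ because $N(u)=1$. By Hilbert's Theorem 90, which also holds when $(L_i)_E$ is split, $u$ is a product of elements of type (c). ∎

**Proposition 3.** *Suppose we are given factorizations of $\lambda$, namely $x_\eta$ over $F_\eta$ for every $\eta$ and $x_P$ over $F_P$ for every node $P$. Suppose that $x_P\sim x_\eta$ over $F_{P,\eta}$ for both branches at every node. Then $\lambda$ is a norm from $L$.*

*Proof.* **Open sets.** Fix $\eta$, and choose a solution $z_\eta$ with $[z_\eta]=x_\eta$. Since $L$ is dense in $L_{F_\eta}$, there is $y\in L^\times$ with
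$$N(z_{\eta,i})/N(y_i)\in1+t\hat R_\eta\subset F_\eta^{\times p}\quad\text{for all }i.$$
Then $\lambda/N(y)=1+tg$, where $g\in F$ is regular at $\eta$. Choose $U=U_\eta$ as in §2 so that $g$ is regular at every point of $U$. By Hensel's lemma, $1+tg=c^p$ for some $c\in\hat R_U$. Thus $z_U=(cy_1,y_2,\dots,y_m)$ is a solution over $F_U$, and $[z_U]=x_\eta$ over $F_\eta$.

**Closed points.** Let $P\in\mathcal P=X\setminus\bigcup U_\eta$. If $P$ is not a node, it has just one branch $(P,\eta)$. In that case Lemma 1 gives a factorization $x_P$ of $\lambda$ over $F_P$ that equals $x_\eta$ over $F_{P,\eta}$. Now $x_P$ is defined for every $P\in\mathcal P$, and we choose a solution $z_P$ with $[z_P]=x_P$.

**Patching.** For each branch $(P,\eta)$ with $P\in\mathcal P$, Lemma 2 gives $w_{P,\eta}\in A_{F_{P,\eta}}^\times$ with $z_{U_\eta}/z_P=\varphi(w_{P,\eta})$. By surjectivity in (1), we can write $w_{P,\eta}=w_{U_\eta}/w_P$ for all these branches simultaneously. The solutions
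$$z_{U_\eta}\,\varphi(w_{U_\eta})^{-1}\qquad\text{and}\qquad z_P\,\varphi(w_P)^{-1}$$
then agree on all these branches. By (1) applied to $L$, they come from a single $z\in L^\times$, and $N(z)=\lambda$. ∎

## 5. Proof of Theorem A

We first translate the hypothesis on $\kappa$. The case $p=2$ of the next lemma is classical.

**Lemma 4.** *Let $l_1,l_2$ be distinct cyclic extensions of prime degree $p\ne\operatorname{char}k$ of a field $k$, and let $l=l_1l_2$. Assume that $p=2$ or that $T_{l_1\times l_2/k}(k)/R=\{1\}$. Then every $b\in k^\times$ that is a norm from both $l_1$ and $l_2$ lies in $H=k^{\times p}N_{l/k}(l^\times)$.*

*Proof.* Write $b=Nz_1=Nz_2$ with $z_i\in l_i^\times$.

Let $p=2$. Changing the sign of $z_2$ if necessary, we may assume $z_1+z_2\ne0$. We have
$$N_{l/l_1}(z_1+z_2)=z_1^2+z_1\operatorname{Tr}z_2+b=z_1(\operatorname{Tr}z_1+\operatorname{Tr}z_2).$$
Hence $0\neq N_{l/k}(z_1+z_2)=b(\operatorname{Tr}z_1+\operatorname{Tr}z_2)^2$, and $b\in H$.

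In the other case, the point $(z_1,z_2^{-1})$ of $T=T_{l_1\times l_2/k}$ is $R$-equivalent to $(1,1)$. So it suffices to show that $f(0)/f(1)\in H$ whenever $f=Ny_1$ for a point $(y_1,y_2)\in T(k(s))$ defined at $s=0$ and $s=1$.

Such an $f$ is a norm from both $l_1(s)$ and $l_2(s)$, and it has no zero or pole at $0$ or $1$. Write $f=c\prod q^{e_q}$, with $c\in k^\times$, distinct monic irreducible $q\in k[s]$, and $e_q\neq0$. If $p\nmid e_q$, then $q$ is inert in neither $l_1(s)$ nor $l_2(s)$. Since the $l_i$ are cyclic of prime degree, both embed in $k_q=k[s]/(q)$, and hence so does $l$. Therefore
$$q(j)=N_{k_q/k}(j-\bar s)\in H\qquad(j=0,1).$$
The factors with $p\mid e_q$ contribute $p$-th powers. Thus $f(0)$ and $f(1)$ both lie in $cH$. ∎

Now let $\lambda$ be a norm from $L\otimes F_v$ for all $v$.

**The Kummer case.** We claim that for every branch field $E=F_{P,\eta}$,
$$N_1(E)\cap N_2(E)=N_{12}(E).\tag{5}$$
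If $[a_1],[a_2]$ are linearly dependent in $E^\times/p$, this follows from (2). Assume that they are independent, and let $k$ be the residue field at $P$.

Suppose that one of them, say $[a_1]$, lies outside $k^\times/p$. By (4), $N_1(E)$ is the line $\langle[-a_1]\rangle$, which meets $k^\times/p$ trivially. It also meets $\langle[-a_2]\rangle$ trivially: for odd $p$ because $[-1]=1$, and for $p=2$ because $[a_1]\neq[a_2]$. By (4) again, $N_1(E)\cap N_2(E)=1$, and (5) holds.

Suppose that both lie in $k^\times/p$. The field $k$ is finite over $\kappa$. So by (4) and Lemma 4, every element of $N_1(E)\cap N_2(E)$ is the class of $N_{l/k}(\bar w)$ for some $\bar w\in l^\times$, where $l=l_1\otimes_kl_2$. Lift $\bar w$ to a unit of $B_1\otimes_{\hat R_P}B_2$, with $B_i$ as in the proof of Lemma 1. The norm of the lift represents the same class, which therefore lies in $N_{12}(E)$. This proves (5).

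Two factorizations of $\lambda$ over $E$ differ by $(c,c^{-1})$ with $c\in N_1(E)\cap N_2(E)$. By (5), they are equivalent. Choose any factorizations $x_\eta$, which exist by the hypothesis on $\lambda$. Choose any factorizations $x_P$ at the nodes, which then exist by Lemma 1. Proposition 3 shows that $\lambda$ is a norm from $L$.

**The general case.** Each $\lambda^{n_i}$ is a norm from $L$, so $\lambda^d$ is one. It therefore suffices to find, for each prime $p\mid d$, an integer $r$ prime to $p$ such that $\lambda^r$ is a norm from $L$.

Take a finite Galois extension of $F$ containing $L_1$, $L_2$ and $\mu_p$. Let $F'$ be the fixed field of a Sylow $p$-subgroup, so that $r=[F':F]$ is prime to $p$. The degree $[F'(\mu_p):F']$ is a power of $p$ dividing $p-1$, so $\mu_p\subset F'$.

Put $L_i'=L_iF'$. Either $L_i/F$ is Galois or $n_i=p$. In both cases $L_i\otimes_FF'$ is a product of copies of $L_i'$. So $[L_i':F']$ is a power of $p$ dividing $n_i$. It is not $1$, since $p\mid n_i$ and $p\nmid r$. As $p^2\nmid n_i$, it equals $p$. A subgroup of index $p$ in a $p$-group is normal, so $L_i'/F'$ is cyclic.

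Every discrete valuation of $F'$ restricts to one of $F$. Hence $\lambda$ is a norm from $L_1'\times L_2'$ over every such completion of $F'$. By the Kummer case over $F'$, we have $\lambda=\prod_iN_{L_i'/F'}(z_i)$ for some $z_i$. Then $\lambda^r=\prod_iN_{L_i'/F}(z_i)$, which is a norm from $L$ because $L_i\subset L_i'$. ∎

## 6. Proof of Theorem B

Let $\lambda$ be a norm from $L\otimes F_v$ for all $v$.

**The quadratic case.** Suppose that all $L_i$ are quadratic, so we are in the Kummer case with $p=2$. Blowing up a closed point either subdivides an edge of the dual graph or adds a leaf. We may therefore choose the model of §2 so that its dual graph is a tree. Since $-1$ is a square in $K$, we have $[a_i]=[N\alpha_i]\in N_i(E)$ for every field $E\supseteq F$.

**Lemma 5.** *For every branch $(P,\eta)$, every factorization $x$ of $1$ over $E=F_{P,\eta}$ is equivalent to the image of a factorization of $1$ over $F_\eta$.*

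*Proof.* Suppose that $[a_j]=1$ over $E$ for some $j$. By (2), $N_{ij}(E)=N_i(E)$ for all $i\neq j$. So moves can transfer every entry to position $j$. The product of the entries is $1$, so $x\sim(1,\dots,1)$.

Otherwise, let $\pi$ define $\eta$. Since $\kappa$ is algebraically closed, Lemma 1 gives
$$E^\times/2=\{1,[\pi],[\pi\delta],[\delta]\},\qquad N_i(E)=\{1,[a_i]\}.$$
If $x_i=x_j\ne1$ with $i\neq j$, then $[a_i]=[a_j]$, and by (2) a move replaces both entries by $1$. So we may assume that the nontrivial entries are distinct. Their product is $1$, so either there are none, and we are done, or there are exactly three:
$$x_i=[a_i]=[\pi],\qquad x_j=[a_j]=[\pi\delta],\qquad x_h=[a_h]=[\delta].$$

Now $a_h$ and $a_ia_j$ have even valuation at $\eta$. Up to squares they are units $u,u'$ of $\hat R_\eta$. The residue field of $\hat R_\eta$ is the function field of a curve over $\kappa$. The form $Y_0^2-uY_1^2-u'Y_2^2$ is isotropic over that field by Tsen's theorem, and hence over $F_\eta$ by Hensel's lemma. Thus $[a_ia_j]\in N_h(F_\eta)$.

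Put $[a_i],[a_j],[a_ia_j]$ in positions $i,j,h$, and $1$ elsewhere. This is a factorization of $1$ over $F_\eta$ with image $x$. ∎

Root the tree, and choose any factorization of $\lambda$ at the root. Suppose that $x_{\eta'}$ has been chosen, and let $\eta$ be a child of $\eta'$, joined to it by the node $P$. By Lemma 1, there is a factorization $x_P$ of $\lambda$ over $F_P$ that equals $x_{\eta'}$ over $F_{P,\eta'}$.

Take any factorization $y$ of $\lambda$ over $F_\eta$. By Lemma 5, there is a factorization $y'$ of $1$ over $F_\eta$ with $x_P/y\sim y'$ over $F_{P,\eta}$. Put $x_\eta=yy'$, so that $x_\eta\sim x_P$ over $F_{P,\eta}$.

Because the graph is a tree, this procedure treats every component and every node exactly once. Proposition 3 shows that $\lambda$ is a norm from $L$.

**The general case.** As before, $\lambda^d$ is a norm from $L$, so we may assume $d=2$. Then $n_i=2r_i$ with $r_i$ odd. In the regular permutation representation of $\operatorname{Gal}(L_i/F)$, an involution is a product of $r_i$ transpositions. So the sign character is nontrivial, and $L_i$ contains a quadratic extension $L_i'$ of $F$.

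By transitivity, $\lambda$ is a norm from $\prod_i L_i'$ over every $F_v$. The quadratic case gives $\lambda=\prod_iN_{L_i'/F}(z_i)$ with $z_i\in L_i'$. For the odd integer $r=\prod_i r_i$, we get
$$\lambda^r=\prod_iN_{L_i/F}\big(z_i^{\,r/r_i}\big).$$
Both $\lambda^r$ and $\lambda^2$ are norms from $L$, so $\lambda$ is one. ∎
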